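\documentclass[twocolumn,prd,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Complete Set of Purely Torsional Topological Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n\ge3$ and to all orders, the topological invariants of Riemann-Cartan geometry that are polynomials in the torsion and its first covariant derivative. They are exactly the polynomials that can be written as sums of Jacobians $dA_1\wedge\cdots\wedge dA_k$. Here the $A_j$ are forms built algebraically from the torsion, with powers of one explicit scalar allowed as denominators. In four dimensions denominators cannot be avoided, and the invariants fall into four infinite series, whose sizes at large mass dimension are in the ratio $4:118:612:680$. The Nieh-Yan invariant and the two purely torsional invariants of Nieh all lie in the first series. At mass dimension four there are exactly 31 purely torsional invariants, which we list. When undifferentiated curvature is also admitted we obtain an exact generating function, and the number at mass dimension four becomes 46.
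\end{abstract}

\maketitle

\section{Introduction}

Densities that are total derivatives leave the field equations untouched, yet they generate canonical transformations and appear in anomalies. For a Riemannian four-manifold the standard examples are the Euler and Pontryagin densities. Torsion \cite{Hehl} adds the Nieh-Yan invariant \cite{Yan}, which has analogues in higher dimensions \cite{Zanelli}. By shifting the spin connection with the torsion tensor, Nieh \cite{Nieh} found six further identities of mass dimension four. Two of them are free of curvature, and with the Nieh-Yan invariant they make up his list of three purely torsional invariants.

Later work has supplied more examples. Montesinos and Gonzalez extended the shift method to arbitrary tensorial one-forms and to the de Sitter connection (see \cite{MG} and the work cited there). A parity partner of the Nieh-Yan invariant is studied in \cite{partner}, and nonmetricity analogues are constructed in \cite{Mozo}. Parity-even Lagrangians up to dimension four are counted in \cite{BMP}. On the general side, the covariant Poincar\'e lemma \cite{BDK,Wald} says that, apart from characteristic forms, a covariant total derivative has a covariant current. It does not say which of these densities are free of curvature. When no metric is used, natural forms are known to reduce to wedge products and exterior derivatives \cite{Navarro}, and this has been applied to torsion in \cite{Voicu}. The invariants of \cite{Yan,Nieh}, however, use the metric.

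In this paper we find all the purely torsional invariants, a problem which to our knowledge has been open. Section II reduces every invariant to the derivative of an exterior polynomial. Sections III and IV prove the main result, that the purely torsional ones are the sums of Jacobians. Sections V and VI work out and count the four-dimensional case.

We work on an oriented manifold of dimension $n\ge3$ and any signature. For $n=4$ we take $\eta_{ab}=(1,-1,-1,-1)$. As independent fields we use the coframe $e^a$ and the torsion
\begin{equation}
C^a=\tfrac12C^a{}_{bc}\,e^b\wedge e^c,
\end{equation}
whose independent components are written $C^A$. Let $D$ be the Levi-Civita derivative and $\Omega^{ab}=\frac12\Omega^{ab}{}_{cd}\,e^c\wedge e^d$ its curvature. Then
\begin{equation}
\begin{gathered}
De^a=0,\qquad \Omega^{ab}\wedge e_b=0,\\
D\Omega^{ab}=0,\qquad DDC^A=(\Omega\cdot C)^A,
\end{gathered}
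\label{structure}
\end{equation}
where the dot is the action of the Lorentz algebra. The Riemann-Cartan connection differs from the Levi-Civita connection by a term linear in $C$. Hence the polynomials in the torsion and its first derivative are the same for both connections, and this remains true when curvature is included. At a point, $C$, $DC$ and $\Omega$ take independent values.

By a \emph{torsional invariant} we mean an $n$-form
\begin{equation}
L={\cal L}(C,DC,\Omega)\,{\rm vol},
\end{equation}
where ${\cal L}$ is a polynomial that is invariant under proper Lorentz transformations, vanishes when the torsion field vanishes, and has identically vanishing Euler-Lagrange expressions. Any identity ``$L=$ total derivative'' implies the last property, whether or not its current is covariant. We call $L$ \emph{purely torsional} if it does not contain $\Omega$. The six invariants of \cite{Nieh} are torsional, and the three singled out there are purely torsional. The mass dimension $\Delta$ counts 1 for $C$, 2 for $DC$ and $\Omega$, and 0 for $e$.

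\section{General Gauss-Bonnet Type Identities}

Call an \emph{exterior polynomial} a Lorentz-invariant sum of wedge products of $C^A$, $DC^A$, $e^a$ and $\Omega^{ab}$, with constant coefficients.

In forms of degree at most $n$, the monomials in the one-forms $DC^A$ are independent. Indeed, suppose that $DC^{A_1}\wedge\cdots\wedge DC^{A_k}\wedge\varepsilon_{A_1\ldots A_k}$ vanishes for all $DC$, with $\varepsilon$ antisymmetric in its indices and free of $DC$. Setting all but $k$ of the $DC^A$ to zero gives $\xi_1\wedge\cdots\wedge\xi_k\wedge\varepsilon_{A_1\ldots A_k}=0$ for all covectors $\xi_i$, so that $\varepsilon=0$.

We may therefore define an odd derivation $\iota$ that replaces $DC^A$ by $C^A$ and annihilates $C$, $e$ and $\Omega$. Let $N$ be the total degree in $C$ and $DC$. Checking on the generators with (\ref{structure}), we find
\begin{equation}
d\iota+\iota d=N
\label{homotopy}
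\end{equation}
on exterior polynomials of form degree less than $n$.

Now let $L$ be a torsional invariant. Rescaling $C$ shows that its parts of fixed $N$ are separately invariants, so we fix $N\ge1$. With $\Pi^a_A=\partial{\cal L}/\partial(D_aC^A)$, variation of the torsion gives
\begin{equation}
\frac{\partial{\cal L}}{\partial C^A}-D_a\Pi^a_A=0.
\label{EL}
\end{equation}
Euler's relation for homogeneous functions then yields
\begin{equation}
N{\cal L}=D_a(C^A\Pi^a_A).
\label{current}
\end{equation}
We show that the current in (\ref{current}) is an exterior polynomial. The argument adapts the standard treatment of null Lagrangians \cite{BCO} and of Lovelock tensors \cite{Lovelock}.

Add $(\xi\cdot x)^2\tau^A$ to $C^A$, or $(\xi\cdot x)^3\zeta_\mu\zeta_\nu$ to the metric. At $x=0$ this leaves $C$, $DC$ and $\Omega$ unchanged. It shifts $D_aD_bC^A$ by a multiple of $\xi_a\xi_b\tau^A$ in the first case, and $D_a\Omega_{bcde}$ by a multiple of $\xi_a(\xi\wedge\zeta)_{bc}(\xi\wedge\zeta)_{de}$ in the second. Since (\ref{EL}) is an identity, $\xi_a\Pi^a_A$ has zero derivative in each of the directions
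\begin{equation}
DC=\xi\otimes\tau,\qquad \Omega=(\xi\wedge\zeta)\otimes(\xi\wedge\zeta).
\label{directions}
\end{equation}
As $\xi$, $\zeta$ and $\tau$ vary, these tensors span all values of $DC$ and $\Omega$. For $\Omega$ this holds because the Riemann tensors form an irreducible representation of $GL(n)$.

Take the part of ${\cal L}$ of degree $k\ge1$ in $DC$ and degree $r$ in $\Omega$. Polarize it, and evaluate it on $\xi_i\otimes\tau_i$ ($i\le k$) and $X_j\otimes X_j$ ($j\le r$), where $X_j=\zeta_j\wedge\chi_j$. The result $F$ is a polynomial in the $l=k+2r$ covectors $\xi_i,\zeta_j,\chi_j$. It is linear in $\xi_1$, and by the previous paragraph it vanishes when $\xi_1$ equals any of the other covectors. It thus vanishes when $\xi_1$ lies in their span and, by continuity, whenever the $l$ covectors are dependent. If $l>n$, then $F=0$.

For $l\le n$ we use the classical theorem that a polynomial vanishing on all $l\times n$ matrices of rank less than $l$ lies in the ideal of the $l\times l$ minors \cite{Bruns}. It gives
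\begin{equation}
F=\sum_I(\xi_1\wedge\cdots\wedge\xi_k\wedge X_1\wedge\cdots\wedge X_r)_I\,Q^I.
\label{minors}
\end{equation}
By homogeneity, $Q^I$ can be taken free of the $\xi_i$ and linear in each $\tau_i$, $\zeta_j$ and $\chi_j$. Under $\zeta_j\leftrightarrow\chi_j$, $F$ is even and the minors are odd, so $Q^I$ can be taken linear in each $X_j$. Then (\ref{minors}) is the polarization of an $n$-form
\begin{equation}
DC^{A_1}\cdots DC^{A_k}\,\Omega^{a_1b_1}\cdots\Omega^{a_rb_r}\,Q_{A_1\ldots b_r}(C,e),
\end{equation}
with wedge products understood. The coefficients can be chosen covariant, because finite-dimensional representations of the Lorentz group are completely reducible.

The terms of $L$ that contain $DC$ therefore form an exterior polynomial $L'$, and (\ref{current}) becomes
\begin{equation}
L=d\beta,\qquad \beta=\frac1N\,\iota L'.
\label{dbeta}
\end{equation}
Conversely, by (\ref{structure}), differentiating an exterior polynomial produces no derivative of $DC$ or $\Omega$. We have proved:

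\smallskip
\noindent\textbf{Theorem 1.} \emph{The torsional invariants are exactly the forms $d\beta$, where $\beta$ is an exterior polynomial of degree $n-1$ that vanishes with the torsion. For a purely torsional invariant, $\beta$ can be taken free of $\Omega$.}
\smallskip

A curvature-free $\beta$ need not have a curvature-free derivative. The curvature term in $d\beta$ is $\delta\beta$, where $\delta$ is the odd derivation
\begin{equation}
\delta(DC)=\Omega\cdot C,\qquad \delta C=\delta e=0.
\end{equation}
It remains to solve $\delta\beta=0$ for all Riemann tensors.

\section{Bianchi Type Identities}

The solution rests on a piece of linear algebra. Consider the Grassmann algebra with odd generators $\theta^i$ and $\phi_{ij}=-\phi_{ji}$, where $i,j=1,\ldots,n$, and put
\begin{equation}
\psi_i=\phi_{ij}\wedge\theta^j.
\end{equation}
Write $\xi=\xi_i\theta^i$ and $\zeta=\zeta_i\theta^i$, and let $\partial_{\xi\zeta}$ be the odd derivation that sends $\phi_{ij}$ to $\xi_i\zeta_j-\xi_j\zeta_i$ and $\theta^i$ to zero. We seek the elements $P$ of degree at most $n-1$ such that
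\begin{equation}
\xi\wedge\zeta\wedge\partial_{\xi\zeta}P=0\quad\mbox{for all }\xi,\zeta.
\label{condition}
\end{equation}
Every polynomial in $\theta^i$ and $\psi_i$ is a solution. For $\psi_i$ this is the first Bianchi identity. We show that there are no others.

Let $P$ have degree $r\ge1$ in $\phi$ and $m$ in $\theta$, with $r+m\le n-1$. Regard it as an alternating multilinear function $P(X_1,\ldots,X_r)$ of antisymmetric matrices, with values in $m$-forms. Thus $\psi_i(X)=X_{ij}\theta^j$, and (\ref{condition}) reads $\xi\wedge\zeta\wedge P(\xi\wedge\zeta,X_2,\ldots)=0$.

(a) Let $Y^i$ be $s$-forms in $\theta$, with $s\le n-2$. If $\psi_i(X)\wedge Y^i=0$ for all $X$, then $Y^i=0$. Indeed, the hypothesis says that $\theta^i\wedge Y^j=\theta^j\wedge Y^i$. Applying $\partial/\partial\theta^i$ and summing gives
\begin{equation}
(n-s-1)Y^j=-\theta^j\wedge Z,\qquad Z=\frac{\partial Y^i}{\partial\theta^i}.
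\end{equation}
Applying $\partial/\partial\theta^j$ gives $2(n-s)Z=0$. Hence $Z=0$ and $Y^j=0$.

(b) Let $r=1$, so that $m\le n-2$. Let $V$ be the space dual to the span of the $\theta^i$. Up to a power of the determinant, the functions $P(X)$ form the representation $\Lambda^2V\otimes\Lambda^{n-m}V$ of $GL(n)$. By (a), the solutions
\begin{equation}
P(X)=\psi_i(X)\wedge Q^i
\label{linear}
\end{equation}
form a subrepresentation $V\otimes\Lambda^{n-m+1}V$, which is zero for $m=0$. By Pieri's rule the quotient is irreducible, with a Young diagram of two columns of lengths $n-m$ and 2. The space of all solutions is $GL(n)$-invariant, and it omits $X_{12}\,\theta^3\wedge\cdots\wedge\theta^{m+2}$. It therefore consists of (\ref{linear}) alone.

(c) Let $r\ge2$, so that $m\le n-3$. By (b),
\begin{equation}
P(X_1,\ldots,X_r)=\psi_i(X_1)\wedge Q^i(X_2,\ldots,X_r).
\label{peel}
\end{equation}
By (a) the $Q^i$ are unique, hence multilinear and alternating. Antisymmetry of $P$ in its first two arguments gives
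\begin{equation}
\psi_i(X)\wedge Q^i(X',\ldots)+\psi_i(X')\wedge Q^i(X,\ldots)=0.
\end{equation}
Set $X=\xi\wedge\zeta$ and multiply by $\xi\wedge\zeta$. The first term drops out, since $\psi_i(X)=\xi_i\zeta-\zeta_i\xi$. We are left with $\psi_i(X')\wedge Y^i=0$ for all $X'$, where
\begin{equation}
Y^i=\xi\wedge\zeta\wedge Q^i(\xi\wedge\zeta,\ldots)
\end{equation}
has degree $m+1\le n-2$. By (a), $Y^i=0$. So each $Q^i$ solves (\ref{condition}), with degrees $(r-1,m-1)$. Antisymmetrizing (\ref{peel}) shows that $P$ is a constant multiple of $\psi_i\wedge Q^i$ in the Grassmann algebra. Induction on $r$ now gives:

\smallskip
\noindent\textbf{Lemma.} \emph{Every solution of (\ref{condition}) of degree at most $n-1$ is a polynomial in $\theta^i$ and $\psi_i$.}

\section{Jacobian Type Identities}

To apply the Lemma we use Cartan's method of moving frames \cite{Fels}, with a frame supplied by the torsion itself. Define
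\begin{equation}
\begin{gathered}
v_a=C^b{}_{ba},\qquad S_{ab}=C_{acd}C_b{}^{cd},\\
\theta^i=\theta^i_a e^a=(S^{i-1}v)_a\,e^a,\qquad h=\det(\theta^i_a).
\end{gathered}
\label{frame}
\end{equation}
The scalar polynomial $h$ is not zero. To see this take $C^a=\lambda_ae^a\wedge e^{a+1}$, with no sum and with indices modulo $n$. Then $v_{a+1}=\lambda_a$, and $S$ is diagonal with entries $\pm2\lambda_a^2$. So $h$ is $\pm\prod_a\lambda_a$ times a Vandermonde determinant, and is nonzero for distinct positive $\lambda_a$.

We work where $h\ne0$. An \emph{algebraic form} is a form
\begin{equation}
A=h^{-s}A_{a_1\ldots a_p}(C)\,e^{a_1}\wedge\cdots\wedge e^{a_p},
\label{algebraic}
\end{equation}
with $A_{a_1\ldots a_p}$ a covariant polynomial in the undifferentiated torsion. Algebraic zero-forms will be called scalars and denoted by $f$. Every algebraic form is a combination of products of the $\theta^i$ with scalar coefficients. Its derivative $dA$ is linear in $DC$ and contains no curvature. Let ${\cal J}$ be the algebra generated by all $A$ and $dA$.

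Let $E^a_i$ be the inverse of $\theta^i_a$, and put
\begin{equation}
\gamma_{ij}=\eta_{ab}E^a_iE^b_j,\qquad
\eta_{ab}E^a_i\,DE^b_j=\tfrac12d\gamma_{ij}+\phi_{ij}.
\label{phi}
\end{equation}
The $\gamma_{ij}$ are scalars, and the one-forms $\phi_{ij}$ are antisymmetric and linear in $DC$. From $e^a=E^a_j\theta^j$ and $De^a=0$ we obtain
\begin{equation}
\psi_i=\phi_{ij}\wedge\theta^j=-\gamma_{ij}\,d\theta^j-\tfrac12d\gamma_{ij}\wedge\theta^j\in{\cal J}.
\label{psi}
\end{equation}

The components of the torsion in the frame $E_i$ are scalars. By (\ref{phi}), the components of $DC$ in that frame are therefore combinations of differentials $df$ and of the $\phi_{ij}$, with scalar coefficients. If $DC$ is replaced by an infinitesimal Lorentz rotation $X\cdot C$, covariance gives
\begin{equation}
df\to0,\qquad \phi_{ij}\to X_{ab}E^a_iE^b_j.
\label{vertical}
\end{equation}
Hence, at each value of $C$, the $\phi_{ij}$ with $i<j$ are independent linear combinations of the $DC^A$ modulo the $df$. It also follows that
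\begin{equation}
\delta(df)=0,\qquad \delta\phi_{ij}=\Omega_{ab}E^a_iE^b_j.
\label{deltaphi}
\end{equation}

Now let $L=d\beta$ be purely torsional, with $\beta$ free of $\Omega$ as in Theorem 1. In the new frame,
\begin{equation}
\beta=\sum_\alpha b_\alpha\wedge P_\alpha(\phi,\theta).
\end{equation}
Here the $b_\alpha$ are built from scalars and their differentials, and are chosen linearly independent over the real numbers. The $P_\alpha$ have constant coefficients and degree at most $n-1$. In $\delta\beta=0$ take $\Omega=(\xi\wedge\zeta)\otimes(\xi\wedge\zeta)$, with the components $\xi_i,\zeta_i$ in the frame $\theta^i$ held fixed as $C$ varies. By (\ref{deltaphi}),
\begin{equation}
\sum_\alpha(-1)^{\deg b_\alpha}\,b_\alpha\wedge\xi\wedge\zeta\wedge\partial_{\xi\zeta}P_\alpha=0.
\end{equation}
The monomials in $DC^A$ are independent, and the $\phi_{ij}$ are independent modulo the $df$. So the coefficient of each monomial in $\phi$ and $\theta$ vanishes. That coefficient is a constant linear combination of the $b_\alpha$, and it follows that every $P_\alpha$ satisfies (\ref{condition}).

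By the Lemma and (\ref{psi}), $\beta$ lies in ${\cal J}$. It is thus a sum of terms $A_1\wedge dA_2\wedge\cdots\wedge dA_k$, and
\begin{equation}
L=\sum dA_1\wedge dA_2\wedge\cdots\wedge dA_k.
\label{main}
\end{equation}
Conversely, any sum (\ref{main}) is Lorentz invariant, contains no curvature, vanishes for $DC=0$, and is exact where $h\ne0$. If the sum is a polynomial, its Euler-Lagrange expressions are polynomials that vanish for $h\ne0$, and so vanish identically. This establishes our main result.

\smallskip
\noindent\textbf{Theorem 2.} \emph{Let $n\ge3$. An $n$-form that is polynomial in $C$ and $DC$ is a purely torsional invariant if and only if, where $h\neq0$, it is a finite sum (\ref{main}) of Jacobians of algebraic forms.}

\section{Four Series of Identities}

From now on $n=4$. The degrees of the factors in (\ref{main}) form a partition of 4. The partition $3+1$ is redundant, since every algebraic two-form is a sum of products $A\wedge A'$ of algebraic one-forms, and
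\begin{equation}
df\wedge d(A\wedge A')=dA\wedge d(fA')-d(fA)\wedge dA'.
\end{equation}
A Jacobian with $k$ factors has degree $k$ in $DC$. The space of purely torsional invariants is therefore the direct sum of four series. They consist of the polynomial sums of terms
\begin{equation}
\begin{array}{ll}
k=1:&dH,\\
k=2:&dA\wedge dA',\\
k=3:&df_1\wedge df_2\wedge dA,\\
k=4:&df_1\wedge df_2\wedge df_3\wedge df_4,
\end{array}
\label{series}
\end{equation}
where $H$ is an algebraic three-form and $A,A'$ are algebraic one-forms. The three purely torsional invariants of \cite{Yan,Nieh} have $k=1$. The families of \cite{MG}, with one-forms algebraic in the torsion, are at most quadratic in $DC$.

We first show that denominators are needed in (\ref{algebraic}). The phenomenon is related to the fact that invariant horizontal forms need not be generated by differentials of invariants \cite{Brion}. Split the torsion into its trace $v$, its axial vector $w$, and the remainder $t$, which has no trace and no totally antisymmetric part. Consider the value
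\begin{equation}
\begin{gathered}
v=w=0,\qquad t^0=0,\qquad t^i=\lambda_i\,e^i\wedge e^0,\\
(\lambda_1,\lambda_2,\lambda_3)=(1,2,-3),
\end{gathered}
\label{point}
\end{equation}
with no sum on $i$. There the matrix $\hat S^a{}_b=t^a{}_{cd}t_b{}^{cd}$ has eigenvalues $0,2,8,18$. Nearby it has simple eigenvalues $s_i$, with projectors $\pi_i$ and an orthonormal eigenframe. Let $\hat v^a$ and $\hat w^a$ be components in that frame, and let $\kappa=\prod_{i<j}(s_i-s_j)^2$. Put
\begin{equation}
B=\kappa^M\sum_{i=0}^3(\pi_iv)_a\,D(\pi_iw)^a=\kappa^M\eta_{ab}\,\hat v^a\,d\hat w^b.
\label{B}
\end{equation}

We have $\pi_i=\prod_{j\ne i}(\hat S-s_j)/(s_i-s_j)$ and $ds_i={\rm Tr}(\pi_iD\hat S)$. For a large integer $M$, the middle expression in (\ref{B}) is thus a symmetric polynomial in the $s_i$, and so $B$ is an exterior polynomial. The last expression shows that $\delta B=0$ near (\ref{point}), and hence identically. Therefore
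\begin{equation}
L_*=dB\wedge dB
\end{equation}
is a purely torsional invariant of the fourth series.

At the point (\ref{point}) choose
\begin{equation}
(Dv^2,Dw^2,Dv^3,Dw^3)=(e^0,e^1,e^2,e^3),
\end{equation}
with all other components of $Dv$, $Dw$ and $Dt$ zero. Then $L_*=2\kappa^{2M}{\rm vol}\ne0$. The rotation through $\pi$ in the 23-plane fixes (\ref{point}) and reverses $v^2,w^2,v^3,w^3$. Every polynomial scalar $f$ therefore has $df=0$ for these data. Hence \emph{$L_*$ is not a sum of Jacobians of polynomial algebraic forms.}

We next compare the sizes of the four series. Let ${\cal J}^{j,m}$ consist of the exterior polynomials in ${\cal J}$ of degree $j$ in $DC$ and $m$ in $e$. By Section IV, series $k$ is $d{\cal J}^{k-1,4-k}$. Both $d$ and $\iota$ preserve ${\cal J}$, because $\iota\,dA$ is a multiple of $A$ for homogeneous $A$. By (\ref{homotopy}) the $d$-complex is exact for $N\ge1$. The number of independent invariants of mass dimension $\Delta>k$ in series $k$ is thus
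\begin{equation}
\nu_k(\Delta)=\sum_{j=0}^{k-1}(-1)^{k-1-j}\dim{\cal J}^{j,4-k}_{N=\Delta-k}.
\label{nu}
\end{equation}
Only even $\Delta$ occur, since $-1$ belongs to the complexified proper Lorentz group.

Let ${\cal I}$ be the ring of polynomial scalars, and $\sigma(\Delta)$ its dimension in degree $\Delta$. By Hilbert's finiteness theorem for invariants and covariants, ${\cal I}$ is finitely generated, and each ${\cal J}^{j,m}$ is a finitely generated ${\cal I}$-module. By (\ref{vertical}) the $df$ span $24-6=18$ directions, so ${\cal I}$ has Krull dimension 18. Along even $\Delta$, the function $\sigma$ is eventually quasi-polynomial. It is also nondecreasing, since we may multiply by a quadratic scalar. Hence $\sigma(\Delta)\sim c\,\Delta^{17}$ with $c>0$.

The algebra ${\cal J}$ is generated over the scalars by the $df$, $\theta^i$ and $\psi_i$. In the degrees that occur in (\ref{nu}) a monomial contains at most one $\psi_i$, and by step (a) of Section III there is no relation $\psi_i\wedge Q^i=0$. The rank of ${\cal J}^{j,m}$ is therefore
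\begin{equation}
r_{jm}=\binom{18}{j}\binom4m+4\binom{18}{j-1}\binom4{m-1}.
\end{equation}
A finitely generated graded submodule of a space of polynomial covariants lies between two graded free modules of its own rank. So the dimensions in (\ref{nu}) are asymptotic to $r_{j,4-k}\,\sigma(\Delta)$. As $\Delta\to\infty$ through even values,
\begin{equation}
\frac{\nu_k(\Delta)}{\sigma(\Delta)}\to
\begin{cases}
4,&k=1,\\
124-6=118,&k=2,\\
684-76+4=612,&k=3,\\
816-153+18-1=680,&k=4.
\end{cases}
\end{equation}
All four series are infinite. Invariants with an algebraic current, the kind found in \cite{Yan,Nieh}, make up asymptotically only $2/707$ of the purely torsional ones.

\section{Invariants of Lowest Mass Dimension}

Under the complexified Lorentz algebra the torsion decomposes as
\begin{equation}
\rho=2(\tfrac12,\tfrac12)\oplus(\tfrac32,\tfrac12)\oplus(\tfrac12,\tfrac32).
\end{equation}
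The summands are $v$, $w$ and
\begin{equation}
t^\pm_{abc}=\tfrac12\big(t_{abc}\pm\tfrac i2\epsilon_{bc}{}^{de}t_{ade}\big).
\end{equation}
A purely torsional invariant has $\Delta=N+k$ with $1\le k\le N$. At $\Delta=2$ the current is linear in $C$, which gives the two known invariants $D_av^a$ and $D_aw^a$. The second is the Nieh-Yan invariant. At $\Delta=4$ we have $(N,k)=(3,1)$ or $(2,2)$.

For $(N,k)=(3,1)$, the invariants correspond one-to-one to vectors $J_a$ cubic in the torsion, by (\ref{homotopy}) and (\ref{dbeta}). To count these we use
\begin{equation}
\begin{aligned}
{\rm Sym}^2(v\oplus w)&=3(0,0)+3(1,1)+(1,0)+(0,1),\\
{\rm Sym}^2t^+&=(0,0)+(2,0)+(1,1)+(3,1),\\
t^+\otimes t^-&=(1+2,\,1+2),\\
{\rm Sym}^3t^+&=(\tfrac32+\tfrac52+\tfrac92,\,\tfrac32)\\
&\quad+(\tfrac12+\tfrac32+\tfrac52+\tfrac72,\,\tfrac12),
\end{aligned}
\label{CG}
\end{equation}
and their conjugates, where $+$ denotes a direct sum. The numbers of cubic vectors of degree $0,1,2,3$ in $t$ are, respectively,
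\begin{equation}
6,\qquad 2(3+1),\qquad 2(2+2+1),\qquad 4,
\end{equation}
for a total of 28. Let $u,u',u''$ range over $\{v,w\}$, and put $S^\pm_{ab}=t^\pm_{acd}\,t^\pm_b{}^{cd}$. A basis is
\begin{equation}
\begin{array}{lc}
\quad J_a&\mbox{number}\\[2pt]
(u\cdot u')\,u''_a&6\\[2pt]
t^\pm_{bca}\,u^bu'^c&8\\[2pt]
S^{\pm b}{}_b\,u_a,\quad S^\pm_{ab}\,u^b&8\\[2pt]
t^+_{bca}\,t^{-bc}{}_d\,u^d&2\\[2pt]
t^\pm_{bca}S^{+bc},\quad t^\pm_{bca}S^{-bc}&4
\end{array}
\label{list}
\end{equation}
Real currents are obtained by taking real and imaginary parts.

Independence need only be checked among entries with the same degrees in $v,w,t^+,t^-$. It is evident in the first row. For the others take $t$ from (\ref{point}), so that
\begin{equation}
\begin{gathered}
t^\pm_{ii0}=-\lambda_i/2,\qquad t^\pm_{0bc}=0,\\
S^\pm_{ab}=-{\rm diag}(0,\lambda_1^2,\lambda_2^2,\lambda_3^2).
\end{gathered}
\end{equation}
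In the second row, $t^\pm_{bca}u^bu^c$ is not identically zero, and the two orderings of $v,w$ are independent, because $t^\pm_{101}\ne0=t^\pm_{011}$. In the third row, $S^\pm$ has nonzero trace and is not a multiple of the metric. The time components of the last two rows are nonzero multiples of $\sum\lambda_i^2=14$ (for $u$ along the time axis) and of $\sum\lambda_i^3=-18$.

For $(N,k)=(2,2)$ we have
\begin{equation}
L=DC^A\wedge DC^B\wedge\alpha_{AB},\quad \beta=C^ADC^B\wedge\alpha_{AB},
\end{equation}
where $\alpha_{AB}=-\alpha_{BA}$ are two-forms in $e$ with constant coefficients. For a two-form $X$ write $X\wedge\alpha_{AB}={\cal O}_{AB}(X)\,{\rm vol}$. Using the invariant scalar product, regard ${\cal O}(X)$ as an antisymmetric operator on torsion tensors. By covariance it commutes with the Lorentz generator $\rho(X)$, so their product is symmetric. With $\Omega=X\otimes X$, the condition $\delta\beta=0$ therefore gives
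\begin{equation}
{\cal O}(X)\rho(X)=0\quad\mbox{for }X=\xi\wedge\zeta.
\end{equation}

Take $X=e^1\wedge e^2$. Then $\rho(X)$ is proportional to $J^+_3+J^-_3$, where $J^\pm$ are the two commuting angular momenta. So ${\cal O}(X)$ annihilates every state with $m_++m_-\ne0$. It is the sum of a $(1,0)$ and a $(0,1)$ tensor operator, and we apply the Wigner-Eckart theorem to each block.
\begin{itemize}
\item Neither operator connects $t^+$ with $t^-$.
\item Only one connects a vector with $t^\pm$. Its Clebsch-Gordan coefficient at $m_+=m_-=\frac12$ is nonzero, so this block and its transpose vanish.
\item Within $t^\pm$ the operator is $c_+J^+_3+c_-J^-_3$. It annihilates both the highest state and the state $m_+=m_-=\frac12$, so $c_\pm=0$.
\item Between vectors it is $c\,(J^+_3-J^-_3)$, where $c$ is a $2\times2$ matrix on $(v,w)$. Antisymmetry of ${\cal O}$ makes $c$ symmetric.
\end{itemize}
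There are thus at most three solutions. With $v=v_ae^a$ and $w=w_ae^a$, they are realized by the familiar Abelian densities
\begin{equation}
dv\wedge dv,\qquad dv\wedge dw,\qquad dw\wedge dw.
\label{three}
\end{equation}

\smallskip
\noindent\textbf{Theorem 3.} \emph{For $n=4$ there are exactly 31 linearly independent purely torsional invariants of mass dimension four. A basis consists of the divergences of the 28 currents (\ref{list}) and the three forms (\ref{three}).}
\smallskip

The two purely torsional invariants found in \cite{Nieh} are combinations of the first 28.

Theorem 1 also gives the exact number of all torsional invariants at every mass dimension. Let $\chi_1$ and $\chi_2$ be the characters of vectors and two-forms, and let $q$ count mass dimension. By step (b) of Section III with $m=0,1$, the only relation between $\Omega$ and $e$ in form degree at most three is $\Omega^{ab}\wedge e_b=0$. The $p$-forms built from $e$ and $\Omega$ therefore have characters
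\begin{equation}
\begin{gathered}
G_0=1,\qquad G_1=\chi_1,\qquad G_2=(1+q^2)\chi_2,\\
G_3=\chi_1+q^2(\chi_2-1)\chi_1.
\end{gathered}
\end{equation}
Including $DC$ gives $W_p=\sum_jq^{2j}\,{\rm Tr}(\Lambda^j\rho)\,G_{p-j}$.

By (\ref{homotopy}), the number of forms $d\beta$ is an alternating sum of numbers of exterior polynomials, as in the Hilbert series treatment of integration by parts \cite{Henning}. With the normalized Haar measure of $SO(4)$, the generating function of the torsional invariants is
\begin{equation}
Z(q)=q^4+q\int dg\,\frac{W_3-qW_2+q^2W_1-q^3}{\det(1-q\rho(g))}.
\end{equation}
The term $q^4$ removes the constant zero-form, which is the only contribution with $N=0$.

At order $q^4$, the three-forms of types $C^3e^3$, $C\,DC\,e^2$ and $C\,\Omega\,e$ number 28, 20 and 4. Here we use that $\rho\otimes\rho$ contains each of $(1,0)$ and $(0,1)$ ten times, and that $(\chi_2-1)\chi_1$ is the character of $v\oplus t^+\oplus t^-$. The two-forms $C^2e^2$ and $DC\,e$ number 6 and 2, and the one-forms $C\,e$ number 2. Since $52-8+2=46$,
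\begin{equation}
Z(q)=2q^2+46q^4+\cdots.
\end{equation}
The six invariants of \cite{Nieh} lie in this 46-dimensional space.

We close with three remarks. First, the proofs of Theorems 1 and 2 are unchanged if $C^A$ includes further tensor fields, the frame (\ref{frame}) still being built from the torsion. They therefore hold in metric-affine geometry, with nonmetricity treated alongside torsion. Second, densities containing derivatives of the curvature or second derivatives of the torsion, as some examples in \cite{MG} do, are outside the classes treated here. The restriction is natural for purely torsional invariants, because by (\ref{structure}) and (\ref{vertical}) second derivatives of $C$ determine the whole curvature wherever $h\ne0$. Third, the form $\beta$ in Theorem 1 is globally defined. Every torsional invariant, like the Nieh-Yan invariant, thus integrates to zero for smooth fields on a closed manifold, and contributes through boundaries or singularities.

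\begin{thebibliography}{99}

\bibitem{Hehl} F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev. Mod. Phys. {\bf 48}, 393 (1976).

\bibitem{Yan} H. T. Nieh and M. L. Yan, J. Math. Phys. {\bf 23}, 373 (1982).

\bibitem{Zanelli} A. Mardones and J. Zanelli, Class. Quantum Grav. {\bf 8}, 1545 (1991); O. Chand\'{\i}a and J. Zanelli, Phys. Rev. D {\bf 55}, 7580 (1997).

\bibitem{Nieh} H. T. Nieh, ``Torsional topological invariants,'' arXiv:1804.07440.

\bibitem{MG} M. Montesinos and D. Gonzalez, ``Generalizations of the Nieh-Yan topological invariant,'' arXiv:2110.07644.

\bibitem{partner} ``A Nieh-Yan-like topological invariant in General Relativity,'' arXiv:2302.00584.

\bibitem{Mozo} M. \'A. V\'azquez-Mozo, ``Chiral transport in metric-affine geometries,'' arXiv:2606.04841.

\bibitem{BMP} A. Baldazzi, O. Melichev and R. Percacci, ``Metric-affine gravity as an effective field theory,'' arXiv:2112.10193.

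\bibitem{BDK} F. Brandt, N. Dragon and M. Kreuzer, Nucl. Phys. B {\bf 340}, 187 (1990).

\bibitem{Wald} R. M. Wald, J. Math. Phys. {\bf 31}, 2378 (1990).

\bibitem{Navarro} I. Kol\'a\v{r}, P. W. Michor and J. Slov\'ak, \emph{Natural Operations in Differential Geometry} (Springer, 1993); J. Navarro and J. B. Sancho, ``Natural operations on differential forms,'' arXiv:1412.0840.

\bibitem{Voicu} L. Ducobu and N. Voicu, arXiv:2403.15564.

\bibitem{BCO} J. M. Ball, J. C. Currie and P. J. Olver, J. Funct. Anal. {\bf 41}, 135 (1981).

\bibitem{Lovelock} D. Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).

\bibitem{Bruns} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Mathematics 1327 (Springer, 1988).

\bibitem{Fels} M. Fels and P. J. Olver, Acta Appl. Math. {\bf 55}, 127 (1999).

\bibitem{Brion} M. Brion, Proc. Amer. Math. Soc. {\bf 126}, 2535 (1998).

\bibitem{Henning} B. Henning, X. Lu, T. Melia and H. Murayama, JHEP {\bf 10} (2017) 199.

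\end{thebibliography}

\end{document}
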